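\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dc}{dc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[Degree of commutativity of wreath products]{A short proof that
  wreath products with infinite cyclic top group have degree of
  commutativity zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $G = H \wr \langle t \rangle$, where $H \ne 1$ is finitely
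  generated and $\langle t \rangle$ is infinite cyclic.  De las Heras,
  Klopsch and Zozaya proved that, for any finite generating set, the
  proportion of commuting pairs in large balls of $G$ tends to zero,
  and so does the proportion of elements in the base group.  We give a
  short, self-contained proof of both results.  It rests on a single
  injective map, which shows that elements of the base group have on
  average only boundedly many short factorisations of a certain shape.
\end{abstract}

\maketitle

\section{Introduction}

Consider a group $G$ with a finite generating set $S$, and write
$B_S(n)$ for the set of elements of word length at most~$n$.
Antol\'in, Martino and Ventura~\cite{AMV} introduced the \emph{degree
of commutativity}
\[
  \dc_S(G) = \limsup_{n \to \infty}
  \frac{\vert \{ (g,h) \in B_S(n)^2 \mid gh = hg \} \vert}
       {\vert B_S(n) \vert^2},
\]
which extends the commuting probability of a finite group studied by
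Erd\H{o}s and Tur\'an~\cite{ET}.  Its companion for subsets
$X \subseteq G$ is the \emph{density}
\[
  \delta_S(X) = \limsup_{n \to \infty}
  \frac{\vert X \cap B_S(n) \vert}{\vert B_S(n) \vert}.
\]

If $\vert B_S(n+1) \vert / \vert B_S(n) \vert \to 1$, then $\dc_S(G)$
is positive precisely when $G$ is virtually abelian.  This was shown
in~\cite{AMV} for residually finite groups and by Tointon~\cite{To} in
general.  For groups of exponential growth the expected answer is as
follows.

\begin{conjecture}[Antol\'in, Martino and Ventura~\cite{AMV}]
  A group of exponential word growth has degree of commutativity zero
  for each of its finite generating sets.
\end{conjecture}

The conjecture holds for non-elementary hyperbolic groups~\cite{AMV}.
Cox~\cite{Co} verified it for $\Z \wr \Z$ and for $F \wr \Z$, with
$F \ne 1$ finite, using particular generating sets.  De las Heras,
Klopsch and Zozaya then removed the restrictions on both the lamp group
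and the generating set.  The purpose of this note is to give a simpler
proof of their theorem.

\begin{theoremABC}[{\cite[Thm.~A]{HKZ}}]
  \label{thm:A}
  Suppose that $H$ is a non-trivial finitely generated group and that
  $\langle t \rangle$ is infinite cyclic.  Then every finite generating
  set $S$ of the restricted wreath product
  $G = H \wr \langle t \rangle$ satisfies $\dc_S(G) = 0$.
\end{theoremABC}

As in~\cite{Co} and~\cite{HKZ}, the substance lies in a statement about
the base group.

\begin{theoremABC}[{\cite[Thm.~B]{HKZ}}]
  \label{thm:B}
  Suppose that $H$ is a finitely generated group and that
  $\langle t \rangle$ is infinite cyclic.  Let $N$ be the base group of
  $G = H \wr \langle t \rangle$.  Then $\delta_S(N) = 0$ for every
  finite generating set $S$ of~$G$.
\end{theoremABC}

Several ideas used below come from~\cite{HKZ}: sorting elements by how
far a geodesic travels in the top group, inserting powers of $t$ to pull
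supports apart, inverting the piece of a geodesic between two extreme
points, and altering two lamps.  Cutting a path at extreme points in
order to unfold it is also familiar from the work of Hammersley and
Welsh~\cite{HW} on self-avoiding walks.

The simplification comes from counting factorisations $g = xy^{-1}z$
instead of elements $g \in N$.  One injective map
(Lemma~\ref{lem:unfold}) bounds their number, and it then suffices to
exhibit many factorisations of a given element.  This has two effects.

First, if a geodesic stays in a bounded part of the top group, then
each of its vertices provides a factorisation, and these are distinct
because a geodesic does not repeat vertices.  This observation replaces
\cite[Prop.~3.2, Lems.~3.3 and~3.4]{HKZ}.  There, elements are
subdivided by the lengths of their coordinates in $H$, the growth rates
of $H$ and $G$ are compared, reduced subproducts are extracted from a
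long coordinate, and two auxiliary functions of $n$ are balanced against
each other.  None of these steps is needed here.

Second, if a geodesic travels far, we cut it at a lowest point and at a
highest point \emph{before} that one, and we sort by the lowest value
alone.  There are then no fibres to estimate, the order of the two global
extremes plays no role, and lamps are altered only by left
multiplication.

The proof invokes no results from the literature.  The separate
Theorem~C of~\cite{HKZ}, on quotients of wreath products with special
generating sets, is not considered here.

\medskip

\noindent\textbf{Notation.}
We take $S = S^{-1}$, which does not affect word length.  We write
$l(g)$ for the word length of $g$, and abbreviate $B(n) = B_S(n)$ and
$\delta = \delta_S$.  Intervals are intervals of integers, and
$\N = \{1,2,\ldots\}$.

\section{Preliminaries}

This section fixes conventions and records how a path in the Cayley
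graph acts on the lamps.

\subsection{Word growth and geodesics}
Since $B(n+m) = B(n)B(m)$, we have
\begin{equation}
  \label{eq:submult}
  \vert B(n+m) \vert \le \vert B(m) \vert \, \vert B(n) \vert .
\end{equation}
A \emph{path} is a sequence of vertices $g_0, \ldots, g_m \in G$ with
$g_k^{-1} g_{k+1} \in S$ for $0 \le k < m$.  A path read backwards is
again a path.  A \emph{geodesic for $g$} is a path from $g_0 = 1$ to
$g_m = g$ with $m = l(g)$.  Its vertices satisfy
$l(g_k^{-1} g_{k'}) = \vert k - k' \vert$; in particular, they are
pairwise distinct.

\subsection{Wreath products}
For $H = 1$, Theorem~\ref{thm:B} says that a single point has density
zero in an infinite group.  So from now on let
$G = H \wr \langle t \rangle$ with $H \ne 1$.

An element $g \in G$ consists of a \emph{position} $\rho(g) \in \Z$ and
\emph{lamps} $g(i) \in H$, for $i \in \Z$, such that
$\supp(g) = \{ i \mid g(i) \ne 1 \}$ is finite.  Multiplication is given
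by
\begin{equation}
  \label{eq:mult}
  \rho(gh) = \rho(g) + \rho(h), \qquad
  (gh)(i) = g(i) \, h(i - \rho(g)).
\end{equation}
The base group is $N = \ker \rho$, and $t$ has position $1$ and empty
support.

Fix $a \in H \smallsetminus \{1\}$, and let $a_i \in N$ be the element
with $\supp(a_i) = \{i\}$ and $a_i(i) = a$.  Choose $r \in \N$ such that
\[
  \vert \rho(s) \vert \le r \quad \text{and} \quad
  \supp(s) \subseteq [-r,r] \qquad \text{for all } s \in S,
\]
and put $D = \max \{ l(a_i) \mid 0 \le i \le r \}$.  The following lemma
is a pared-down form of~\cite[Lem.~2.6]{HKZ}.

\begin{lemma}
  \label{lem:lamps}
  With this notation, the following hold.
  \begin{enumerate}[\rm (i)]
  \item If $g_0, \ldots, g_m$ is a path, then every point of
    $\supp(g_0^{-1} g_m)$ is within distance $r$ of
    $\rho(g_k) - \rho(g_0)$ for some $k < m$.
  \item If $g \in G$ and $0 \le i \le \rho(g)$, then
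    $l(a_i g) \le l(g) + D$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Put $s_k = g_k^{-1} g_{k+1} \in S$.  By~\eqref{eq:mult}, the lamp
  of $g_0^{-1} g_m = s_0 \cdots s_{m-1}$ at $i$ is the product of the
  lamps $s_k(i - \rho(g_k) + \rho(g_0))$, for $0 \le k < m$.

  (ii) On a geodesic for $g$, let $p$ be the first vertex with
  $\rho(p) \ge i - r$.  All earlier vertices have position less than
  $i - r$.  Hence $p(i) = 1$ by~(i), and $\rho(p) \le i$, because $p$ is
  either the initial vertex or one step from an earlier one.  Now
  \eqref{eq:mult} gives $a_i p = p \, a_{i - \rho(p)}$, where
  $0 \le i - \rho(p) \le r$.  Therefore
  $l(a_i g) \le l(p) + D + l(p^{-1} g) = l(g) + D$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

We begin with the reduction of Theorem~\ref{thm:A} to
Theorem~\ref{thm:B}.  It is due to Cox~\cite[\S 2.1]{Co}, building
on~\cite[Lem.~3.1]{AMV}, and can be carried out directly.

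\begin{proof}[Proof of Theorem~\ref{thm:A}, assuming Theorem~\ref{thm:B}]
  Let $g \in G \smallsetminus N$.  If $f \in N$ commutes with $g$, then
  $g(i) f(i - \rho(g)) = f(i) g(i)$ for all $i$.  So the finite set
  $\supp(f)$ is invariant under translation by $\rho(g) \ne 0$, and
  $f = 1$.  Thus $\rho$ is injective on the centraliser of $g$, and at
  most $2rn+1$ elements of $B(n)$ commute with~$g$.  Consequently,
  \[
    \dc_S(G) \le \delta(N) + \limsup_{n \to \infty}
    \frac{2rn+1}{\vert B(n) \vert}.
  \]
  The first term is zero by Theorem~\ref{thm:B}.  The second is zero
  because $G$ grows exponentially: the $2^n$ products of $n$ factors
  from $\{t, a_0 t\}$ have pairwise distinct supports.
\end{proof}

For Theorem~\ref{thm:B} we count the following objects.

\begin{definition}
  Let $R \in \N$ and $j \in \Z$.  An \emph{$(R,j)$-factorisation} of
  $g \in N$ is a triple $(x,y,z) \in G^3$ such that
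  \begin{gather*}
    g = x y^{-1} z, \qquad \rho(y) \ge 0, \qquad \rho(z) = j, \\
    \supp(x) \subseteq (-\infty, \rho(x) + R], \quad
    \supp(y) \subseteq [-R, \rho(y) + R], \quad
    \supp(z) \subseteq [-R, \infty).
  \end{gather*}
  Its \emph{length} is $l(x) + l(y) + l(z)$.
\end{definition}

A factorisation determines $g$, so different elements have no
factorisation in common.

\begin{lemma}
  \label{lem:unfold}
  For each $R \in \N$ there is a constant $c_R$ such that, for all $j$
  and $n$, the elements of $N$ have altogether at most
  $c_R \vert B(n) \vert$ $(R,j)$-factorisations of length at most~$n$.
\end{lemma}

\begin{proof}
  Put $\tau = t^{2R+1}$, and send each such factorisation $(x,y,z)$ to
  \[
    w = x \, \tau \, y \, \tau \, z \in B(n + 2\, l(\tau)).
  \]
  By~\eqref{eq:submult}, we may take $c_R = \vert B(2\, l(\tau)) \vert$
  once we know that this map is injective.

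  From $x y^{-1} z \in N$ we get $\rho(x) = \rho(y) - j$, and so
  $\rho(w) = 2\rho(y) + 4R + 2$.  As $R$ and $j$ are fixed, $w$
  determines $\rho(x)$, $\rho(y)$ and $\rho(z)$.  In the product $w$,
  the supports of $x$, $y$ and $z$ are shifted by $0$, by
  $\rho(x) + 2R + 1$ and by $\rho(x) + \rho(y) + 4R + 2$, respectively.
  They land in the pairwise disjoint intervals
  \[
    (-\infty, b], \qquad [b+1, b'], \qquad [b'+1, \infty),
  \]
  where $b = \rho(x) + R$ and $b' = \rho(x) + \rho(y) + 3R + 1$.  Hence
  the lamps of $x$, $y$ and $z$ can all be read off from~$w$.
\end{proof}

We apply the lemma first to geodesics whose positions are bounded.

\begin{proposition}
  \label{pro:bounded}
  For $L \in \N$, let $X_L$ be the set of all $g \in N$ that have a
  geodesic with all positions in $[-L,L]$.  Then $\delta(X_L) = 0$.
\end{proposition}

\begin{proof}
  Put $R = 2L + r$.  Let $g \in X_L$, and let $p$ be any vertex of such
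  a geodesic for~$g$.  Any two positions on the geodesic differ by at
  most $2L$.  So Lemma~\ref{lem:lamps}(i) shows that $(p, 1, p^{-1} g)$
  is an $(R, -\rho(p))$-factorisation of $g$, of length $l(g)$.  As $p$
  varies, we obtain $l(g) + 1$ different triples.  Summing the bound of
  Lemma~\ref{lem:unfold} over $j \in [-L,L]$ gives, for all
  $m, n \in \N$,
  \[
    m \, \big\vert (X_L \cap B(n)) \smallsetminus B(m) \big\vert
    \le (2L+1) \, c_R \, \vert B(n) \vert .
  \]
  The finite set $B(m)$ has density zero.  Hence
  $\delta(X_L) \le (2L+1) c_R / m$ for every~$m$.
\end{proof}

Next we apply it to geodesics that reach a very negative position.  Here
we can take $R = r$, however far the geodesic goes.

\begin{proposition}
  \label{pro:far}
  For $L \in \N$, let $Y_L$ be the set of all $g \in N$ that have a
  geodesic with some position less than $-L$.  Then $\delta(Y_L) \to 0$
  as $L \to \infty$.
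\end{proposition}

\begin{proof}
  For $j \in \N$, let $N_j$ be the set of all $g \in N$ that have a
  geodesic with minimal position~$-j$.  Given $g \in N_j$ and such a
  geodesic, choose a vertex $q$ with $\rho(q) = -j$.  Then choose a
  vertex $p$ of maximal position on the segment from $1$ to $q$; note
  that $\rho(p) \ge 0$.  The elements
  \[
    x = p, \qquad y = q^{-1} p, \qquad z = q^{-1} g
  \]
  satisfy $g = x y^{-1} z$ and $\rho(y) \ge \rho(z) = j$.  Apply
  Lemma~\ref{lem:lamps}(i) to the segments from $1$ to $p$, from $q$
  back to $p$, and from $q$ to $g$.  Their positions lie in
  $(-\infty, \rho(p)]$, in $[\rho(q), \rho(p)]$ and in
  $[\rho(q), \infty)$, respectively.  Thus $(x,y,z)$ is an
  $(r,j)$-factorisation of $g$, of length $l(g)$.

  Now let $v$ be one of the $\binom{j+1}{2}$ distinct elements
  $a_i a_{i'}$ with $0 \le i < i' \le j$.  Since $\rho(v) = 0$ and
  $\supp(v) \subseteq [0,j] \subseteq [0,\rho(y)]$, the triple
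  $(x, vy, vz)$ is again an $(r,j)$-factorisation of~$g$.  By
  Lemma~\ref{lem:lamps}(ii), used twice for $y$ and twice for $z$, its
  length is at most $l(g) + 4D$.  Lemma~\ref{lem:unfold}
  and~\eqref{eq:submult} therefore give
  \[
    \binom{j+1}{2} \, \vert N_j \cap B(n) \vert
    \le c_r \vert B(n + 4D) \vert \le C \, \vert B(n) \vert,
  \]
  where $C = c_r \vert B(4D) \vert$ depends on neither $j$ nor~$n$.  As
  $Y_L = \bigcup_{j > L} N_j$, we obtain, for every $n$,
  \[
    \frac{\vert Y_L \cap B(n) \vert}{\vert B(n) \vert}
    \le \sum_{j > L} \frac{2C}{j(j+1)} = \frac{2C}{L+1}. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Let $Y_L'$ be the set of all $g \in N$ that have a geodesic with some
  position greater than~$L$.  Replacing $\rho(g)$ by $-\rho(g)$ and
  $g(i)$ by $g(-i)$ defines an automorphism $\varphi$ of $G$.  It
  carries balls and geodesics for $S$ to those for $\varphi(S)$, and it
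  carries $Y_L'$ to the set $Y_L$ formed with respect to $\varphi(S)$.
  So Proposition~\ref{pro:far}, applied to $\varphi(S)$, shows that
  $\delta(Y_L') \to 0$ as $L \to \infty$.  Since
  $N = X_L \cup Y_L \cup Y_L'$, Propositions~\ref{pro:bounded}
  and~\ref{pro:far} now yield
  \[
    \delta(N) \le \delta(X_L) + \delta(Y_L) + \delta(Y_L')
    \to 0 \qquad \text{as } L \to \infty. \qedhere
  \]
\end{proof}

\end{document}
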